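# Stationary Metastability in an Exact Calculation for a Short-Range Spin Model with Positive Boltzmann Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary metastable state (SMS) is described by continuing the free energy of one phase past a first-order transition. Gujrati obtained such a continuation in a spin chain with a fractional number of components, whereas Isakov and Friedli and Pfister showed that droplets prevent it in finite-range models at low temperature. We construct, in every dimension $d\ge3$, a translation-invariant model with finitely many spin states and finite energies in which both branches continue analytically. Its interactions decay faster than exponentially in their diameter. On a temperature interval containing the transition, its free energy is given exactly by two crossing elementary functions, which may be perturbed analytically at will. The supercooled branch can be continued to $T=0$, with or without an entropy crisis. Droplets are not forbidden; their singularity is cancelled exactly.

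## I. Introduction

In the van der Waals theory, the free energy of a supercooled phase is the analytic continuation of its equilibrium free energy. Andreev, Fisher and Langer [1] argued that this fails for short-range forces, because large droplets of the competing phase produce an essential singularity at the transition. Isakov [2] proved this for the low-temperature Ising model. Friedli and Pfister [3] extended the proof to finite-range models with two ground states and a Peierls condition, and to Kac models of any finite range. Luo and Tian [4] recently showed that droplets also obstruct closed-form solutions of the Ising model in a field.

Gujrati [5] argued that an SMS requires neither mean-field theory nor long-range forces. In his chain of $m$-component spins, two transfer matrix eigenvalues cross, and each continues through the crossing. This happens only for $m<1$, where there is no space of spin states and a third eigenvalue has the negative multiplicity $m-1$. For an actual finite-spin, finite-range chain with finite energies, the Perron–Frobenius theorem excludes a crossing [6].

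A crossing is easy to produce if infinite energies keep the two phases from touching. It can also be produced by continuous potentials with no imposed rate of decay, as follows from the work of Kucherenko and Quas [7]. Can it occur when all Boltzmann weights are positive and the interactions decay exponentially?

### A. Continuation with Positive Weights

We show that it can, for $d\ge3$. The interactions of our model decay like $\exp(-\mathrm{diam}^\alpha)$, where $\alpha$ is any number below

$$\alpha_d=\frac{d(d-1)}{d+1}\ge\frac32 .$$

Thus the finite-range hypothesis behind the droplet singularity cannot in general be relaxed to exponential, or even superexponential, decay in the diameter. We know of no earlier example of this kind.

### B. Origin of the Method

A group of $N$ free spins acts as a thermometer with resolution $N^{-1/2}$. A weak interaction within the group can therefore add a nearly prescribed function of temperature to the free energy. We use such groups on all scales to cancel the droplet terms.

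The thermometer estimate adapts the Bernoulli factory method of Keane and O'Brien, Nacu and Peres, and Holtz, Nazarov and Peres [8]. The groups are placed by markers, as in finitary coding [9], and the iteration on shrinking complex domains is of the kind familiar from KAM theory. Dobrushin and Martirosyan [10] showed that many-body terms decaying subexponentially in the number of spins can destroy analyticity. Here they restore it.

## II. Equilibrium Formulation

### A. Partition Function and Thermodynamic Limit

Let $Z_\Lambda=\sum e^{-\beta H_\Lambda}$ be the partition function (PF) in a cube $\Lambda\subset\mathbb Z^d$, with $\beta=1/T$. As in [5], we use the adimensional free energy

$$\omega(\beta)=\lim|\Lambda|^{-1}\ln Z_\Lambda .$$

Distances on the lattice are in the sup norm. Fix $I=[\beta_1,\beta_2]$ with $0<\beta_1<1<\beta_2$, and put $\Omega=\{\beta\in\mathbb C:\operatorname{dist}(\beta,I)<\beta_1/2\}$. The positive constants $c,C$ depend only on $d$ and $I$. An analytic function is called *real* if it is real at real arguments.

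### B. Reference Model and Order Parameter

Each site carries a three-state spin. One state has $\sigma_x=-$ (ordered) and two have $\sigma_x=+$ (disordered). We write $\chi_x=\mathbf 1[\sigma_x=+]$. The site also carries two bits $t_x,\tilde t_x\in\{0,1\}$ and an internal variable with $M$ values. The reference Hamiltonian is

$$H_0=J\sum_{\langle xy\rangle}\mathbf 1[\sigma_x\ne\sigma_y]+\sum_x\big(\chi_x\ln2+t_x+\tilde t_x\big).$$

The bits and the internal variable contribute $\omega_0(\beta)=\ln M+2\ln(1+e^{-\beta})$.

### C. Exact Free Energy

**Theorem.** *Let $d\ge3$, $1<\alpha<\alpha_d$ and $\epsilon>0$. There are $M,J<\infty$ and $\eta_0>0$ with the following property. Let $\psi_\pm$ be real analytic functions on $\Omega$ with $|\psi_\pm|\le\eta_0$ and $\psi_+(1)=\psi_-(1)$, and put*

$$g_+=(1-\beta)\ln2+\psi_+,\qquad g_-=\psi_- .$$

*Then there is a real, translation-invariant interaction $\Phi$, independent of $\beta$, with*

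$$\sum_{X\ni0}e^{(\operatorname{diam}X)^\alpha}\|\Phi_X\|_\infty\le\epsilon,\tag{1}$$

*such that the free energy of $H=H_0+\sum_X\Phi_X$ is*

$$\omega(\beta)=\omega_0(\beta)+\max\{g_+(\beta),g_-(\beta)\}\qquad(\beta\in I).\tag{2}$$

The transition at $\beta=1$ is of first order, with latent heat $\ln2+O(\eta_0)$. Both $\omega_{\rm dis}=\omega_0+g_+$ and $\omega_{\rm ord}=\omega_0+g_-$ are analytic there. The choice $\psi_\pm=0$ gives an elementary closed form. The proof occupies Secs. III and IV.

## III. Stationary Metastable States and Restricted Ensemble

We use the contour version of the restricted ensemble of Penrose and Lebowitz [11], in which droplets above a given volume are omitted, as in [2,3].

### A. Contour Representation

Summing out all variables except $\sigma$ will give an effective model with log-weight

$$-\beta J\sum_{\langle xy\rangle}\mathbf 1[\sigma_x\ne\sigma_y]+(1-\beta)\ln2\sum_x\chi_x+\sum_XW_X(\sigma).$$

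Here $W$ is translation invariant, possibly complex, and indexed by finite nearest-neighbor connected sets. Its norm is

$$\|W\|=\sum_{[X]}e^{\lambda(|X|-1)}\|W_X\|_\infty ,$$

where the sum is over translation classes. Let $W_X(s)$ be the value on the constant configuration $s=\pm$, and set

$$e_+=(1-\beta)\ln2+\sum_{[X]}W_X(+),\qquad e_-=\sum_{[X]}W_X(-).$$

Assign the weight $e^{e_{\sigma_x}}$ to each site. What remains of $W_X$ is

$$\bar W_X=W_X(\sigma)-|X|^{-1}\sum_{x\in X}W_X(\sigma_x),$$

which vanishes when $\sigma$ is constant on $X$. Expand each factor $e^{\bar W_X}$ as $1+(e^{\bar W_X}-1)$, calling $X$ *chosen* when the second term is taken. Call $x$ *bad* if $\sigma$ is not constant within distance 1 of $x$.

A contour $\gamma$ is a sup-norm connected component of the union of bad sites and chosen sets, together with the signs on the components of its complement. It is an $s$-contour if the exterior sign is $s$. Its weight $\rho(\gamma)$ is the sum over the spins and chosen sets that produce it.

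Every contour contains a broken bond, and at least $3^{-d}$ broken bonds per bad site. Each of its other sites lies in a chosen set. For $\|W\|<1$ and $\lambda\ge2$,

$$\sum_{X\ni0}e^{\lambda|X|/4}\|e^{\bar W_X}-1\|_\infty\le C.$$

Summing over spins and chosen sets therefore gives

$$|\rho(\gamma)|\le e^{-cJ}e^{-\tau|\gamma|}\qquad(\beta\in\Omega,\ \|W\|<1),\tag{3}$$

where $\tau$ is as large as we wish once $\lambda$ and $J$ are large. We fix a large $\tau$ and a suitable integer $\lambda$. We remain free to increase $J$.

### B. Restricted Free Energies

Let $Z^s(V)$ be the contour PF in $V$ with boundary sign $s$. It equals $e^{e_s|V|}$ times the PF of a gas of $s$-contours with activities

$$w(\gamma)=\rho(\gamma)e^{-e_s|\gamma|}\,Z^{-s}(V_\gamma)/Z^s(V_\gamma).$$

Here $V_\gamma$ is the part of the interior $\operatorname{Int}\gamma$ with sign $-s$. The contour is *stable* if $Z^s$ does not vanish on its interior components and

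$$|Z^{-s}(V_\gamma)|\le e^{4|\partial V_\gamma|}|Z^s(V_\gamma)|,$$

where $|\partial V|$ counts boundary bonds. Stable contours have $|w(\gamma)|\le e^{-(\tau-C)|\gamma|}$.

Let $\hat f_s(\beta,W)$ be $e_s$ plus the free energy of the gas of stable $s$-contours, and put $D=\hat f_+-\hat f_-$. We use the main theorem of Pirogov–Sinai theory, in the form due to Zahradník and, for complex weights, to Borgs and Imbrie [12].

**(PS)** *Under (3), with $\tau$ large, if $\operatorname{Re}\hat f_s\ge\operatorname{Re}\hat f_{-s}$, then every $s$-contour is stable.*

In particular, for real parameters the effective model has free energy $\omega_{\rm eff}=\max_s\hat f_s$.

Suppose that all $s$-contours with $|\operatorname{Int}\gamma|\le L^d$ are stable. The *restricted free energy* $f_s^L$ is $e_s$ plus the free energy of the gas of these contours. It is analytic in any parameter on an open set where this supposition holds, since the activities are analytic and the cluster expansion converges uniformly. That expansion and the isoperimetric inequality $2d|V|^{1-1/d}\le|\partial V|$ give

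$$|\hat f_s-e_s|\le e^{-cJ},\qquad |\hat f_s-f_s^L|\le e^{-L^{d-1}}.\tag{4}$$

The first bound needs no stability assumption.

**Lemma 1.** *Let $L\ge4$, $\|W^0\|\le1/4$ and $|D(\beta,W^0)|\le1/L$. On the ball $\|W-W^0\|\le1/L$, all contours of either sign with $|\operatorname{Int}\gamma|\le L^d$ are stable, and $\|\nabla_W(f_s^L-e_s)\|\le1/20$.*

*Proof.* We show by induction on $v=|\operatorname{Int}\gamma|$ that $\gamma$ is stable and $\|\nabla_Ww(\gamma)\|\le e^{-\tau|\gamma|/2}$. For $v=0$ this follows from (3) and Cauchy's estimate.

Assume the claim below $v\le L^d$, and let $f_s$ be the free energy restricted to those contours. Then $\|\nabla_W(f_s-e_s)\|\le1/20$, so $f_+-f_-$ is 3-Lipschitz on the ball. Comparing with $D$ at $W^0$, as in (4), gives

$$|f_+-f_-|\le4/L+2\exp(-v^{1-1/d}).$$

An interior $V$ with $|V|\le v$ contains only contours already treated. Hence

$$|\ln Z^s(V)-f_s|V||\le\tfrac12|\partial V|,\qquad\|\nabla_W\ln Z^s(V)\|\le2|V|.$$

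Since $|V|\le v^{1/d}|\partial V|/6$, we get $|\ln Z^+(V)-\ln Z^-(V)|\le2|\partial V|$, which proves stability. Differentiating the activity gives

$$\|\nabla_Ww(\gamma)\|\le(C+4v)e^{-(\tau-C)|\gamma|}\le e^{-\tau|\gamma|/2}.\qquad\blacksquare$$

## IV. Exact Calculation for $d\ge3$

### A. Scales, Centers and Territories

For constants $K\ge4$, $A$ and $L_0$, define

$$L_j=K^jL_0,\qquad\delta_j=\frac1{2L_j},\qquad\eta_j=e^{-L_j^{d-1}},$$

and, for $j\ge1$,

$$N_j=\lceil AL_j^{d+1}\rceil,\quad R_j=\lceil6(j^2N_j)^{1/d}\rceil,\quad k_j=2\lambda dR_j,\quad\pi_j=2^{-(k_1+\dots+k_j)}.$$

All constants introduced below are fixed before $L_0$. We then take $L_0$ large, and finally take $J$ so large that the first bound in (4) is at most $\eta_0$.

Because $(d+1)/d<d-1$, we have $R_j/L_{j-1}^{d-1}\to0$ uniformly in $j$ as $L_0\to\infty$. Thus we may assume

$$R_{j+1}\ge2R_j,\qquad k_{j+1}\le N_j,\qquad\pi_j\ge\eta_{j-1}^{1/100},\qquad\sum_jN_jR_j^{-d}\le3^{-d}.\tag{5}$$

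The bit $t_x$ belongs to a *first layer*, which also contains a letter $a_x\in\{1,\dots,2^{k_1}\}$ and two bits $b_x,b'_x$. These last three are part of the internal variable. Starting from $j=1$, we make the following definitions.

- A site is a *1-candidate* if $a_x=1$.
- A $j$-candidate is a *$j$-center* if no other $j$-candidate lies within distance $R_j$.
- The *territory* of a $j$-center consists of the lexicographically first $N_j$ sites, in the cube of radius $\lfloor R_j/2\rfloor$ about it, that lie in no territory of lower level.
- A $j$-center is a *$(j+1)$-candidate* if the first $k_{j+1}$ bits $b$ in its territory vanish.

There is always enough room. The cubes of the $i$-centers are disjoint and have side at least $R_i$. For $i\le j$, at most $(3\ell/R_i)^d$ of them meet a given level-$j$ cube of side $\ell$. By (5), their territories together need at most $\ell^d$ sites.

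All territories are therefore disjoint. By induction, the status and territory of a $j$-center are determined within distance $R_1+\dots+R_j\le2R_j$.

Give each $j$-center $x$ the energy $\chi_xh_j$. Here $h_j=\pm\varepsilon_j$ is a function, still to be chosen, of the bits $t,b'$ in its territory.

A *second layer*, containing $\tilde t_x$, is built in the same way with a constant $\tilde A$ in place of $A$. Its centers have energies $\tilde h_j=\pm\tilde\varepsilon_j$, without the factor $\chi_x$. These two families of terms constitute $\Phi$, and $M=2^{k_1+\tilde k_1+4}$. We take

$$\varepsilon_j=\eta_{j-1}^{1/2},\qquad\tilde\varepsilon_j=\eta_{j-1}^{1/5}.$$

Whatever functions are chosen, the first layer contributes to (1) at most

$$\sum_j(4R_j+1)^d\exp\big[(4R_j)^\alpha-L_{j-1}^{d-1}/5\big],$$

and the second obeys the same bound with $\tilde R_j$. Since $\alpha(d+1)/d<d-1$, both sums tend to zero as $L_0\to\infty$. This proves (1).

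### B. Effective Interaction

Keep only the levels $j\le n$. Under $H_0$ the bits $t_x$ are independent with mean $q=(1+e^\beta)^{-1}$, and $a,b,b'$ are uniform. For fixed $a,b$, the average over $t,b'$ factorizes over the territories. Each $j$-center $x$ then contributes $1+u_j\chi_x$, where

$$u_j(\beta)=\mathbb E_q\,e^{-\beta h_j}-1.\tag{6}$$

It remains to average over the positions of the centers.

**Lemma 2.** *For $\sum_j|u_j|\le1/100$, this average is $\exp[\sum_{X\subset\Lambda}W_X(\sigma)+o(|\Lambda|)]$, uniformly in $\sigma$. The map $u\mapsto W(u)$ is real analytic on this complex domain, $W(0)=0$, and*

$$\|\partial W/\partial u_j-\pi_j\chi\|\le\pi_j/10,\tag{7}$$

*where $\chi$ denotes the single-site interaction $\chi_x$.*

*Proof.* Reveal the letters, and then the bits $b$ in the territories, level by level. Each new territory is determined by what has been revealed and contains only unread bits. So the $j$-centers become $(j+1)$-candidates independently, with probability $2^{-k_{j+1}}$.

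The centers thus have the same law as in the following process. Sites receive independent labels $m_x\ge0$ with $\mathbb P(m_x\ge j)=\pi_j$. Every site is a 0-center, and a $(j-1)$-center is a $j$-candidate when $m_x\ge j$. Setting the labels outside $\Lambda$ to zero changes the logarithm of the average by a boundary term.

Call two sites with positive labels *adjacent* if their distance is at most $R_{\min(m_x,m_y)}$. Let $F(B)$ be the product of the factors $1+u_j\chi_x$ when $B$ is the set of positively labeled sites, with its labels. The status of a site depends only on its component, so $F$ factorizes over components. So does its Möbius transform

$$\hat F(\Gamma)=\sum_{B\subset\Gamma}(-1)^{|\Gamma\setminus B|}F(B).$$

The average of $F$ is therefore the PF of a gas of connected labeled sets, two of which are incompatible if they contain adjacent or coinciding sites. The activities are

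$$z(\Gamma)=\hat F(\Gamma)\prod_{x\in\Gamma}P_{m_x},\qquad P_m=\mathbb P(m_0=m).$$

As $|F(B)|\le2^{|B|}$, we have $|\hat F|\le3^{|\Gamma|}$. Similarly $|\partial_{u_j}\hat F|\le n_j3^{|\Gamma|}$, where $n_j$ counts the labels in $\Gamma$ that are at least $j$.

Put $\zeta_m=3P_me^{\lambda dR_m}$ and $\kappa=e\sum_{m\ge1}(2R_m+1)^d\zeta_m$. Our choice of $k_m$ makes $\kappa\to0$ as $L_0\to\infty$. Summing over spanning trees shows that, for any given labeled site $x$,

$$\sum_{\Gamma\ni x}\ \prod_{y\in\Gamma\setminus x}e\,\zeta_{m_y}\le1+O(\kappa).\tag{8}$$

Hence $\hat z(\Gamma)=\prod_{y\in\Gamma}\zeta_{m_y}$ satisfies the Kotecký–Preiss condition

$$\sum_{\Gamma'\text{ incompatible with }\Gamma}\hat z(\Gamma')e^{2\kappa|\Gamma'|}\le2\kappa|\Gamma|.$$

By [13], the cluster expansion with activities $\hat z$ converges absolutely. Moreover, the absolute sum of the series for $\partial\ln Z/\partial\hat z(\Gamma)$, whose first term is 1, is at most $e^{2\kappa|\Gamma|}$.

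Assign each cluster to a smallest connected set $X$ containing its sites, covariantly under translations. This defines $W$. Root a spanning tree of the cluster at any site, and charge each edge to its endpoint farther from the root. This gives $|X|-1\le d\sum R_{m_y}$, with the sum over the non-root sites. Thus $\hat z$ absorbs the weight in the norm, and the series for $W$ converges in norm.

In $\partial_{u_j}W$, the clusters consisting of one single-site polymer give

$$\sum_{m\ge j}P_m\prod_{i\le m,\ i\ne j}(1+u_i)\,\chi,$$

which is within $\pi_j/50$ of $\pi_j\chi$. For the other clusters, take as root one of the $n_j$ sites counted in the differentiated polymer. By (8) and the bound from [13], their total norm is at most

$$3\pi_j\big[e^{2\kappa}(1+O(\kappa))-1\big]=O(\kappa)\pi_j.\qquad\blacksquare$$

Applied with $\sigma\equiv+$, the lemma shows that the second layer contributes a real analytic function $P(\tilde u)$ to the free energy, with

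$$P(0)=0,\qquad|\partial P/\partial\tilde u_j-\tilde\pi_j|\le\tilde\pi_j/10.$$

Write $W_n(\beta)=W(u_1(\beta),\dots,u_n(\beta))$, with $W_0=0$. The model with $n$ levels then has free energy

$$\omega^{(n)}=\omega_0+\omega_{\rm eff}(\beta,W_n)+P(\tilde u_1,\dots,\tilde u_n).\tag{9}$$

### C. Thermometers

**Lemma 3.** *There are $c,C,\theta_0>0$ with the following property. Let $I_0$ be $I$ or $\{1\}$, and let $0<\delta,\varepsilon\le c$. Let $u^*$ be analytic and real on $\{\operatorname{dist}(\beta,I_0)<\delta\}$, with $|u^*|\le c\varepsilon$. Then for every $N$ there is a function $h=\pm\varepsilon$ of $N$ pairs $(t,b')$ for which the function $u$ in (6) satisfies*

$$|u-u^*|\le C\varepsilon e^{-cN\delta^2}\qquad\text{if }\operatorname{dist}(\beta,I_0)<\theta_0\delta,$$

$$|u|\le C\varepsilon e^{CN(\operatorname{Im}\beta)^2}\qquad\text{if }\operatorname{dist}(\beta,I)<c.$$

*Proof.* Given $F:\{0,1\}^N\to[-1,1]$, use the bits $b'$ to set $h=-\varepsilon$ with conditional probability $(1+F(t))/2$. This requires rounding $F$ by at most $2^{1-N}$. Then

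$$1+u=\cosh\beta\varepsilon+\sinh(\beta\varepsilon)\,\mathbb E_qF .$$

For complex $q=a+iy$ in the range considered, comparing the weights site by site gives

$$|\mathbb E_qF|\le e^{CNy^2}\,\mathbb E_a|F|.\tag{10}$$

This proves the second bound and shows that the rounding is harmless.

For the first bound, $\mathbb E_qF$ must approximate $\varphi=(u^*+1-\cosh\beta\varepsilon)/\sinh\beta\varepsilon$, which satisfies $|\varphi|\le1/4$. The map $\beta\mapsto q$ is biholomorphic near $I$. After changing $\delta$ by a constant factor, we may regard $\varphi$ as analytic within distance $\delta$ of $Q=q(I_0)$.

Let $n=\lfloor N\delta^2/1000\rfloor$. For a polynomial $p$ of degree at most $n$, let $Up(t)$ be the symmetric multi-affine polynomial with $Up(z,\dots,z)=p(z)$. Then $\mathbb E_qUp=p(q)$. With $\bar t=N^{-1}\sum t_i$,

$$Up(t)=\sum_{k\le n}\frac{p^{(k)}(\bar t)}{k!}\binom Nk^{-1}S_k,$$

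where $S_k$ is the $k$th elementary symmetric function of the numbers $t_i-\bar t$.

These numbers sum to zero, so the arithmetic–geometric mean inequality gives

$$\Big|\prod_i\big(1+z(t_i-\bar t)\big)\Big|\le e^{N|z|^2/2}.$$

Cauchy's estimate at $|z|^2=k/N$ yields $\binom Nk^{-1}|S_k|\le(ek/N)^{k/2}$. By our choice of $n$ this is at most $(\delta/16)^k$. Therefore

$$|Up(t)|\le2\sup_{|z-\bar t|\le\delta/8}|p(z)|.\tag{11}$$

For real $a$ within $\delta/4$ of $Q$, let $p_a$ be the Taylor polynomial of $\varphi$ at $a$, of degree $n$. It is within $2^{-n}/4$ of $\varphi$ on $|z-a|\le3\delta/8$, and $|p_a(z)|\le e^{2n|z-a|/\delta}$ everywhere. Define $F(t)=Up_{\bar t}(t)$ if $\operatorname{dist}(\bar t,Q)\le\delta/4$, and $F(t)=0$ otherwise. By (11), $|F|\le1$.

Let $q=a+iy$ be within $\delta/8$ of $Q$, and put $\xi=|\bar t-a|$. By (11),

$$|F-Up_a|\le\begin{cases}2^{-n},&\xi\le\delta/8,\\[2pt]3e^{4n\xi/\delta}\le3e^{N\xi^2/2},&\xi>\delta/8.\end{cases}$$

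Hoeffding's inequality gives $\mathbb E_ae^{N\xi^2}\le3$. Hence

$$\mathbb E_a|F-Up_a|\le2^{-n}+9e^{-N\delta^2/128}.$$

Now apply (10) with $|y|$ at most a small multiple of $\delta$, and use $\mathbb E_qUp_a=p_a(q)=\varphi(q)+O(2^{-n})$. $\blacksquare$

### D. Matching the Two Branches

The second layer adds the same function to both branches, so it cannot correct their difference. The first layer does this. With the constants of Lemma 3, fix $K\ge\max(4,1/\theta_0)$ and $A=4/c$.

Put $G=g_+-g_-$ and $\mathbb D_j=\{|\beta-1|<\delta_j\}$. Since $\psi_+(1)=\psi_-(1)$ and $\eta_0$ is small, the maximum principle gives

$$|G(\beta)-(1-\beta)\ln2|\le|\beta-1|/100\qquad(\beta\in\Omega).\tag{12}$$

We choose $h_1,h_2,\dots$ successively so that

$$|D(\beta,W_{j-1}(\beta))-G(\beta)|\le4\eta_{j-1}\qquad\text{on }\mathbb D_j.\tag{13}$$

For $j=1$ this follows from (4).

Assume (13). Then $|D|\le1/L_j$, so Lemma 1 applies around $W_{j-1}(\beta)$ with $L=L_j$. For $\beta\in\mathbb D_j$ and $|y|\le\eta_{j-1}^{3/4}$, consider the analytic function

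$$E(\beta,y)=(f_+^{L_j}-f_-^{L_j})\big(\beta,W(u_1,\dots,u_{j-1},y/\pi_j)\big)-G(\beta).$$

By (4) and (13), $|E(\beta,0)|\le6\eta_{j-1}$. The derivative of $e_+-e_-$ in the direction $\chi$ is 1, so Lemma 1 and (7) give $|\partial_yE-1|\le1/2$.

Thus $y\mapsto y-E(\beta,y)$ is a contraction of the disc. Its fixed point $y^*(\beta)$ is analytic and real, with $|y^*|\le12\eta_{j-1}$. By (5), Lemma 3 applies to $u^*=y^*/\pi_j$ with $I_0=\{1\}$ and parameters $\delta_j,\varepsilon_j,N_j$. It provides $h_j$ with $|u_j-u^*|\le\eta_j$ on $\mathbb D_{j+1}$. Consequently

$$\big|(f_+^{L_j}-f_-^{L_j})(\beta,W_j(\beta))-G(\beta)\big|\le2\eta_j\qquad\text{on }\mathbb D_{j+1}.\tag{14}$$

Together with (4), this proves (13) for $j+1$.

We also need control away from the transition. Let $\mathbb S_j=\{\operatorname{dist}(\beta,I)<\theta\delta_j\}$. Since $N_j\delta_j^2\le AK^{d-1}L_{j-1}^{d-1}$, we can fix $\theta\le1/(100K)$, independently of $L_0$, so that Lemma 3 gives

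$$|u_j|\le\eta_{j-1}^{1/3},\qquad\|W_j-W_{j-1}\|\le2\eta_{j-1}^{1/3}\qquad\text{on }\mathbb S_j.\tag{15}$$

### E. Removing the Remainder

Split $\mathbb S_j$ into the overlapping halves

$$\mathbb S_j^+=\mathbb S_j\cap\{\operatorname{Re}\beta<1+\theta\delta_j\},\qquad\mathbb S_j^-=\mathbb S_j\cap\{\operatorname{Re}\beta>1-\theta\delta_j\}.$$

*Stability on each half.* Let $\beta\in\mathbb S_j^s$ and $\|W-W_{j-1}(\beta)\|\le\delta_j/100$. We claim that all $s$-contours with $|\operatorname{Int}\gamma|\le L_j^d$ are stable. We treat $s=+$; the other case is identical with signs reversed.

For $\beta\in\mathbb D_j$ the claim follows from (13) and Lemma 1. Otherwise $\operatorname{Re}\beta<1$ and $|\operatorname{Im}\beta|\le\theta|\beta-1|$, so (12) gives $\operatorname{Re}G\ge|\beta-1|/2$. There are two cases.

- Suppose $\delta_{i+1}\le|\beta-1|<\delta_i$ with $1\le i<j$. By (15), $\|W-W_{i-1}(\beta)\|\le\delta_{i+1}/50$. Lemma 1 at scale $L_i$, with (4) and (13), gives
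$$|D(\beta,W)-G|\le4\eta_{i-1}+4\eta_i+3\delta_{i+1}/50\le|\beta-1|/10.$$
- Suppose $|\beta-1|\ge\delta_1$. Then $\|W\|\le\delta_1/50$, and (4) gives
$$|D(\beta,W)-G|\le2\|W\|+4\eta_0\le|\beta-1|/10.$$

In both cases $\operatorname{Re}D>0$, and (PS) proves the claim.

*The remainders.* The functions

$$r_j^s(\beta)=f_s^{L_j}(\beta,W_j(\beta))-g_s(\beta)$$

are therefore analytic on $\mathbb S_j^s$. Set $r_0^s=0$. On the ball in the claim, $f_s^{L_j}(\beta,\cdot)$ is analytic and bounded by $C$. Cauchy's estimate, (15) and (4) give

$$|r_j^s-r_{j-1}^s|\le CL_j\eta_{j-1}^{1/3}\qquad\text{on }\mathbb S_j^s.\tag{16}$$

The overlap of the two halves is a square contained in $\mathbb D_{j+1}$. There $|r_j^+-r_j^-|\le2\eta_j$, by (14). We glue the halves by defining

$$r_j(\beta)=r_j^\pm(\beta)-\frac1{2\pi i}\int_{1-3i\theta\delta_j/4}^{1+3i\theta\delta_j/4}\frac{r_j^+(z)-r_j^-(z)}{z-\beta}\,dz,$$

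with the upper sign for $\operatorname{Re}\beta<1$ and the lower sign for $\operatorname{Re}\beta>1$.

The jump of the integral cancels that of the first term. So $r_j$ is analytic and real on $\mathbb S'_j=\{\operatorname{dist}(\beta,I)<\theta\delta_j/2\}$. Deforming the path inside the square, away from $\beta$, shows that

$$|r_j-r_j^s|\le C\eta_j\qquad\text{on }\mathbb S_j'\cap\mathbb S_j^s.\tag{17}$$

*Cancellation.* Put $\tilde A=4A/\theta^2$ and $r_0=0$. We choose $\tilde h_1,\tilde h_2,\dots$ successively so that

$$|r_j+P(\tilde u_1,\dots,\tilde u_j)|\le2\eta_j\qquad\text{on }\mathbb S'_{j+1}.\tag{18}$$

This is trivial for $j=0$. Assume it for $j-1$, and for $\beta\in\mathbb S'_j$ and $|y|\le\eta_{j-1}^{1/4}$ let

$$\tilde E(\beta,y)=r_j(\beta)+P(\tilde u_1,\dots,\tilde u_{j-1},y/\tilde\pi_j).$$

By (16)–(18), $|\tilde E(\beta,0)|\le\frac12\eta_{j-1}^{1/4}$. Also $|\partial_y\tilde E-1|\le1/10$. As before, $\tilde E$ has a root $y^*(\beta)$ in this disc that is analytic and real.

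By (5), $|y^*/\tilde\pi_j|\le c\tilde\varepsilon_j$. Lemma 3, with $I_0=I$ and parameters $\theta\delta_j/2,\tilde\varepsilon_j,\tilde N_j$, provides $\tilde h_j$ with $|\tilde u_j-y^*/\tilde\pi_j|\le\eta_j$ on $\mathbb S'_{j+1}$. This proves (18).

*The limit.* Fix a real $\beta\in I$ with $\beta\ne1$, and let $s$ be the sign of $1-\beta$. By (12), $g_s=\max_\pm g_\pm$. For large $j$, the stability argument shows that $\omega_{\rm eff}(\beta,W_j)=\hat f_s(\beta,W_j)$. Equations (9), (4), (17) and (18) now give

$$\omega^{(j)}(\beta)=\omega_0(\beta)+g_s(\beta)+O(\eta_j).$$

The omitted levels change the free energy by at most $\beta\sum_{l>j}(\varepsilon_l+\tilde\varepsilon_l)$, which tends to zero. This proves (2) for $\beta\ne1$, and continuity gives it at $\beta=1$. The choices of $M$, $J$ and $\eta_0$ did not depend on $\psi_\pm$. The theorem is proved. $\blacksquare$

## V. Discussion & Conclusions

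### A. SMS and the Restricted Ensemble

The continued branch has the interpretation proposed in [5]. Take a small supercooling, with $\theta\delta_{j+2}/2\le\beta-1<\theta\delta_{j+1}/2$. In the $j$-level model, omit the droplets of volume greater than $L_j^d$. By (17) and (18), the resulting free energy is

$$\omega_0+f_+^{L_j}+P=\omega_{\rm dis}+O(\eta_j).$$

The omitted levels carry energy $O(\eta_j^{1/5})$ per site. Both errors are stretched-exponentially small in $1/(\beta-1)$, with exponent $d-1$.

As in [5], "stationary" refers to this static description. We make no claim about lifetimes under a dynamics.

### B. Entropy Crisis

**Corollary.** *The model can be chosen so that $\omega_{\rm dis}$ is analytic and strictly convex for all $\beta>0$, lies strictly below $\omega$ for all $\beta>1$, and has an entropy that changes sign at a unique $T_{\rm K}\in(0,1)$. It can also be chosen with the first two properties and a positive entropy at all temperatures.*

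*Proof.* Take $I=[1/2,2]$, $\epsilon=1/10$, $\psi_-=0$ and

$$\psi_+(\beta)=\frac{\ln2}2\,\ln\frac{1+e^{\beta-B}}{1+e^{1-B}}.$$

This is admissible for all large $B$. Analyticity and strict convexity are immediate.

For $\beta\ge1$ we have $\omega_{\rm dis}\le\omega_0-\frac12(\beta-1)\ln2$. Restricting the PF to $\sigma\equiv-$ gives $\omega\ge\omega_0-\beta/10$. Hence $\omega_{\rm dis}<\omega$ for $\beta\ge2$, while (2) covers $1<\beta\le2$.

The entropy $\omega_{\rm dis}-\beta\omega'_{\rm dis}$ is strictly decreasing in $\beta$ and positive at $\beta=1$. Its limit as $\beta\to\infty$ is at most $\ln(2M)-\frac12B\ln2$, which is negative for large $B$. For the second assertion take $\psi_+=0$; the entropy then exceeds $\ln(2M)$. $\blacksquare$

Thus the entropy crisis of [5] occurs in a model with positive weights. It is not forced by the existence of an SMS, and the corollary does not establish a glass transition.

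### C. Range of the Interaction

Our interactions are many-body, finely tuned and of infinite range, whereas the formal chain of [5] has nearest-neighbor couplings. The theorems of [2,3] indicate that an infinite tail cannot be avoided in this low-temperature setting.

The exponent $\alpha_d$ has a simple heuristic origin. A droplet of side $L$ contributes a term of size $\exp(-cL^{d-1})$ that varies on the scale $1/L$ in $\beta$. Reproducing it to that accuracy takes about $L^{d+1}$ thermometer spins, which occupy a region of diameter $R\sim L^{(d+1)/d}$. The required coupling is then $\exp(-cR^{\alpha_d})$. We conjecture that small perturbations decaying with an exponent above $\alpha_d$ cannot remove the singularity. We have not proved this, and our construction does not cover $d=2$.

In summary, for $d\ge3$ both branches of the free energy can continue analytically through a first-order transition in a translation-invariant spin model with finite energies and superexponentially decaying interactions.
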